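\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, stmaryrd, parskip}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thme}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\twome}{2^{\omega}}
\newcommand{\twomel}{2^{<\omega}}
\newcommand{\zj}{\emptyset'}
\newcommand{\restr}{\upharpoonright}
\newcommand{\de}{\downarrow}
\newcommand{\inv}{^{-1}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}

\title{A short proof that one-way functions on the reals exist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin asked for a computable map on infinite binary sequences which preserves
randomness and which no probabilistic machine inverts with positive probability.
Barmpalias and Zhang (2024) found a total surjective one, all of whose randomized
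inversions compute the halting problem. We give a simpler proof of their theorem.
Our function copies input blocks of growing length, and the halting problem is read
off from the speed at which an inverter prints its output. No density or majority
argument is needed.
\end{abstract}

\section{Introduction}
Cryptography rests on the unproved assumption that some efficiently computable maps on
strings resist efficient probabilistic inversion. Levin \cite{Levin} proposed an
analogue for {\em reals} (infinite binary sequences), with no bounds on time. He called a
partial computable $f$ {\em one-way} if its domain has positive measure, it preserves
randomness, and every probabilistic machine, given a uniformly chosen $y$, finds an
$f$-preimage of $y$ with probability zero.

His question whether such maps exist was settled in \cite{BZ}:

\begin{thme}[Barmpalias and Zhang]
Some total computable surjection $f:\twome\to\twome$ is one-way. Moreover, $f$ can be
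chosen so that all of its randomized inversions compute the halting problem $\zj$.
\end{thme}

As reported in \cite{BZ}, G\'acs independently obtained a partial map with a weaker
property. The two notions are compared in \cite{BWZ}.

We know of two proofs of the theorem. In both, single input bits are sent to the output
in the order in which their positions enter a computably enumerable (c.e.) set, so an
inverter that prints a bit too early has to guess it. Such a guess is right half of the
time, whereas the inverter may succeed with probability far below $1/2$. Each proof has a
further step to bridge this gap.
\begin{itemize}
\item The original proof \cite[\S 3.2]{BZ} uses the Lebesgue density theorem, or an open
cover, to find a cylinder where the inverter succeeds with probability above $3/4$. It
then argues by majority inside that cylinder.
\item The later proof \cite[\S 3.2]{BZhash} turns early guesses into predictions and builds
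a Martin-L\"of test against them. It then removes the random oracle by the relativized
theorem of de Leeuw et al.\ and Sacks \cite[Corollary 8.12.2]{DH}, whose usual proof is
again by density and majority.
\end{itemize}
Levin \cite[\S 5, Example 1]{Levin} records the single-bit function as a consequence of
\cite{BZ}, with a one-sentence hint.

We avoid the gap by attaching $n+1$ input bits to the number $n$. An early guess is then
right with probability $2^{-n-1}$, which is eventually negligible next to any positive
probability of success. Hardness of inversion follows from this estimate and the
continuity of measure along monotone sequences of sets.

Copying along an enumeration of $\zj$, and waiting for enough computations of the inverter
to converge, are ideas from \cite{BZ}. Placing a rational threshold just below the measure
of a domain is a known device, used for another purpose in \cite[\S 4]{Levin}. Asking for
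many bits at once is in the spirit of Yao's hardness amplification \cite{Yao}. Our
contribution is to combine these so that the bridging step disappears.

After fixing notation in \S\ref{prelim}, we give the whole proof in \S\ref{construction}.
In \S\ref{single} we show that the method also applies to the original function of \cite{BZ}.

\section{Preliminaries}\label{prelim}
We follow the notation of \cite{BZ}. The sets of reals and of strings are $\twome$ and
$\twomel$. Positions are numbered from $0$, and
\begin{itemize}
\item $x\restr_s$ is the string formed by the first $s$ bits of $x$
\item $y\oplus r$ has $y(i)$ in position $2i$ and $r(i)$ in position $2i+1$
\item $\cyl{\sigma}$ is the {\em cylinder} of reals that extend the string $\sigma$.
\end{itemize}

\subsection{Computability and randomness}
The uniform measure $\mu$ gives $\cyl{\sigma}$ the value $2^{-|\sigma|}$.
A {\em Martin-L\"of test} is a sequence of open sets $V_n$, enumerated as unions of
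cylinders effectively in $n$, with $\mu(V_n)\leq 2^{-n}$. The reals in $\bigcap_n V_n$
{\em fail} the test, and a real that fails no test is {\em random}. A map is
{\em random-preserving} if it sends the random reals in its domain to random reals.

\subsection{Computable analysis}
As in \cite{BZ}, a continuous partial map $g$ on $\twome$ is given by a
{\em representation}. This is a map $\hat g:\twomel\to\twomel$, monotone with respect to
prefixes, such that
\begin{itemize}
\item $g(z)$ is defined, written $g(z)\de$, exactly when $|\hat g(z\restr_s)|\to\infty$
\item in that case $g(z)$ extends every $\hat g(z\restr_s)$.
\end{itemize}
Thus $\hat g(z\restr_s)$ is the output printed after $s$ bits of $z$ have been read.
The partial computable maps are those with a computable representation. We say that $g$
{\em computes} a set if each representation of $g$ does.

\section{One-way functions}

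\subsection{Levin's definition}
An inverter receives a target $y$ and random bits $r$ as a single real $y\oplus r$.
A continuous partial $g$ is a {\em randomized inversion} of $f$ if the Borel set
\[
L_f(g):=\{y\oplus r : g(y\oplus r)\de\ \wedge\ f(g(y\oplus r))=y\}
\]
has positive measure.

\begin{defi}[Levin]
A partial computable random-preserving $f$ with domain of positive measure is
{\em one-way} if none of its randomized inversions is partial computable.
\end{defi}

\subsection{Construction of a one-way surjection}\label{construction}
Let $a_0,a_1,\dots$ be a computable list of $\zj$ without repetitions. Cut each real $x$
into consecutive {\em blocks} $x_0x_1x_2\cdots$, where $x_n$ has $n+1$ bits, and put
\[
f(x):=x_{a_0}\,x_{a_1}\,x_{a_2}\cdots.
\]
The routine properties of $f$ are checked as in \cite{BZ}.

\begin{lem}\label{basic}
The map $f$ is total, computable, surjective and random-preserving.
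\end{lem}
\begin{proof}
There is a computable injection $p:\Nat\to\Nat$ with $f(x)(i)=x(p(i))$, so $f$ is total
and computable. To get a preimage of $y$, write each $y(i)$ in position $p(i)$ and $0$
elsewhere.

The set $f\inv(\cyl{\sigma})$ is obtained by fixing $|\sigma|$ distinct bits, effectively
in $\sigma$, so it has measure $2^{-|\sigma|}$. Open sets are disjoint unions of cylinders,
so $f\inv$ preserves their measure and takes tests to tests. If $f(x)$ fails the test
$(V_n)$ then $x$ fails the test $(f\inv(V_n))$.
\end{proof}

\begin{thm}\label{main}
Every randomized inversion of $f$ computes $\zj$. Hence $f$ is a total computable one-way
surjection.
\end{thm}
\begin{proof}
Let $g$ be a randomized inversion of $f$ with representation $\hat g$ and domain $D$.
Then $L:=L_f(g)\subseteq D$ and $\mu(L)>0$, so we can fix a rational $q$ with
\[
\mu(D-L)<q<\mu(D).
\]
Define
\[
D_{n,s}:=\{z : \hat g(z\restr_s)\text{ is long enough to contain blocks }0,\dots,n\}.
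\]
These sets increase with $s$, and their unions $D_n:=\bigcup_s D_{n,s}$ decrease to $D$.
Using $\hat g$ we can compute $\mu(D_{n,s})$ by counting strings of length $s$. Since
$\mu(D_n)\geq\mu(D)>q$, we can also find for each $n$ a number $t_n$ with
\[
\mu(D_{n,t_n})>q.
\]
Suppose that $n=a_s$. Then $f$ copies block $n$ to $n+1$ fixed positions, which are all
$\geq s$ because $s$ blocks come before it. For $z=y\oplus r$ in $D_{n,s}\cap L$ we have
$y=f(g(z))$, so the bits of $y$ in these positions spell block $n$ of $\hat g(z\restr_s)$.
Thus $z\restr_s$ determines $n+1$ later bits of $z$, which gives
\begin{equation}\label{guess}
\mu(D_{n,s}\cap L)\leq 2^{-n-1}.
\end{equation}
Consequently
\begin{equation}\label{early}
\mu(D_{n,s})\leq \mu(D_n-L)+2^{-n-1}.
\end{equation}
The right side does not involve $s$ and tends to $\mu(D-L)<q$ as $n\to\infty$. So if $n$ is
sufficiently large and $n=a_s$, then $\mu(D_{n,s})<q<\mu(D_{n,t_n})$ and therefore $s<t_n$.
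In other words, for all but finitely many $n$,
\[
n\in\zj\iff n\in\{a_s : s<t_n\}.
\]
So $\hat g$ computes $\zj$. In particular $g$ is not partial computable, and with
Lemma \ref{basic} this shows that $f$ is one-way.
\end{proof}

\subsection{Functions that copy single bits}\label{single}
The theorem is now proved. We add that a few more lines give hardness of inversion for
single-bit copying, a result of \cite{BZ,BZhash}. This covers the function of
\cite[\S 3.2]{BZ}, which has the form below for a set $A$ with $2n\in A\iff n\in\zj$.

\begin{prop}
Let $(a_s)$ be a computable list without repetitions of an infinite set $A$, and let
$h(x)(s):=x(a_s)$. Then every randomized inversion of $h$ computes $A$.
\end{prop}
\begin{proof}
Follow the proof of Theorem \ref{main} with $h$ and $A$ in place of $f$ and $\zj$, and with
blocks of one bit. Put $E_s:=D_{a_s,s}\cap L$. In place of \eqref{guess} it suffices to show
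that $\mu(E_s)\to 0$. Indeed $a_s\to\infty$, so for all large $s$ we then have
\[
\mu(D_{a_s,s})\leq\mu(D_{a_s}-L)+\mu(E_s)<q
\]
and hence $s<t_{a_s}$, as before.

Say that $z=y\oplus r$ {\em errs at $i$} if $\hat g(z\restr_i)$ has a bit in position $a_i$
and this bit is not $y(i)$. Members of $L$ never err. Let $F_s$ be the image of $E_s$ under
the measure-preserving map that flips $y(s)$. The flip changes neither $z\restr_s$ nor
$y\restr_s$, so every member of $F_s$ errs at $s$ and at no $i<s$. Hence the $F_s$ are
pairwise disjoint, and $\sum_s\mu(E_s)=\sum_s\mu(F_s)\leq 1$.
\end{proof}

\section{Conclusion}
We proved the theorem of Barmpalias and Zhang by counting how often an inverter prints a
block early. The reduction looks only at the lengths of the strings $\hat g(\sigma)$ and
never at their bits. Its only advice is the rational $q$ and a finite part of $\zj$.

The argument depends on $f$ withholding infinitely many blocks, so it does not address
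whether a partial computable one-way function can be injective. That question was raised in
\cite{BZ} and appears, in a variant form, as Problem 1.5 of \cite{Open}.

\end{document}
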